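\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\la}{\lambda}
\newcommand{\gz}{{\mathcal G}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Prob}{{\mathbb P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Monotone densities and exponential mixing of the
Rauzy-Veech-Zorich induction map.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Avila and Bufetov
that correlations of the Rauzy-Veech-Zorich induction map decay
exponentially (Theorem \ref{main}).
\end{abstract}

\section{Introduction.}

We begin with the definitions; the theorem and its history are in
\S\ref{statement}. The setting is that of \cite{ab, bufetov}, except that
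the exchanged intervals carry labels, as in \cite{kerckhoff, agy}.

\subsection{Rauzy operations and their matrices.}

Fix $m\geq 2$. A {\it permutation} $\pi$ is a pair of rows, top and bottom,
each listing the letters $1,\dots,m$ in some order. We require
irreducibility: for no $0<k<m$ do the first $k$ letters of the two rows form
the same set. The last letters of the rows are then distinct. We call them
the {\it players}.

In the operation $a$, the last letter of the bottom row is the {\it winner}.
The last letter of the top row is the {\it loser}, and it is moved, within
the top row, to the place just after the winner. The operation $b$ is defined
in the same way with the rows exchanged. Irreducibility is preserved, and
{\it the winner remains a player}.

Repeating one operation permutes cyclically the letters that follow the
winner in the loser's row. Hence $a^s=b^s={\rm id}$ for $s=m!$. Let $\R$ be a
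{\it Rauzy class}, that is, an orbit of the group generated by $a$ and $b$,
and let $r$ be its cardinality. A {\it path} $w$ is a sequence of operations,
or {\it steps}, starting from a permutation $\pi_w\in\R$. There is a path
from any element of $\R$ to any other.

A step with winner $i$ and loser $j$ has the matrix $E+E_{ij}$, where $E$ is
the identity and $E_{ij}$ is a matrix unit. The matrix $A(w)$ of a finite path
is the product, from left to right, of the matrices of its steps. Thus
$\det A(w)=1$, $A(w)\geq E$, and adding steps anywhere in $w$ decreases no
entry of $A(w)$. Inequalities between vectors or matrices are entrywise. We
write $\|A\|$ for the largest column sum of $A$, and set
$|\la|=\sum_i|\la_i|$ and $\one=(1,\dots,1)$.

\subsection{The induction map.}

Let ${\mathbb R}_+=(0,\infty)$ and
$\Delta=\{\la\in{\mathbb R}^m_+ : |\la|=1\}$. Given
$(\la,\pi)\in\Delta\times\R$, take the step from $\pi$ that is won by the
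player with the larger coordinate of $\la$. If this step has matrix $A$ and
ends at $\pi'$, the {\it Rauzy-Veech induction} sends $(\la,\pi)$ to
$(A^{-1}\la/|A^{-1}\la|,\pi')$. Iteration assigns to almost every point an
infinite path, its {\it itinerary}. The itinerary of $(\la,\pi_w)$ begins with
$w$ exactly when $\la\in A(w){\mathbb R}^m_+$.

A {\it run} is a maximal string of equal operations. Runs in an itinerary are
finite: without normalization, a run keeps subtracting from one coordinate
the others, which stay fixed. The {\it Rauzy-Veech-Zorich map} $\gz$ performs
the whole first run. It exchanges the sets $\Delta^+$ and $\Delta^-$ of points
whose itineraries begin with $a$ and with $b$, respectively. Put
$$
X=\Delta^+,\qquad F=\gz^2:X\to X.
$$
The space $X$ consists of $r$ convex half-simplices, its {\it sheets}.
Integrals with no measure indicated, and the norm $\|\cdot\|_1$, refer to the
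Lebesgue probability measure on $X$.

A {\it block} is a path made of one or more steps $a$ followed by one or more
steps $b$. The preimages of $(\la,\pi)\in X$ under $F^n$ are the points
$(A(w)\la/|A(w)\la|,\pi_w)$, where $w$ consists of $n$ blocks and ends at
$\pi$. Since $\det A(w)=1$, this inverse branch has Jacobian $|A(w)\la|^{-m}$.

\subsection{Statement of the theorem.}\label{statement}

Each sheet carries the Hilbert metric
$$
d(\la,\la')=\log\max_{i,j}\frac{\la_i\la'_j}{\la'_i\la_j}.
$$
Let $|\phi|_{H_\alpha}$ be the supremum of $|\phi(x)-\phi(y)|/d(x,y)^\alpha$
over points $x,y$ in a common sheet with $0<d(x,y)\leq 1$. The space
$H_\alpha$ consists of the functions, bounded or not, for which this is finite.

\begin{theorem}\label{main}
There is an absolutely continuous $\gz^2$-invariant probability measure $\nu$
on $\Delta^+$ such that $\gz^{2n}_*\mu\to\nu$ in total variation for every
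absolutely continuous probability measure $\mu$ on $\Delta^+$. Given $p>2$ and
$\alpha>0$, there are $C,\delta>0$ such that
$$
\Big|\int\phi\cdot\psi\circ\gz^{2n}\,d\nu-\int\phi\,d\nu\int\psi\,d\nu\Big|
\leq Ce^{-\delta n}\big(|\phi|_{H_\alpha}+|\phi|_{L_p(\nu)}\big)
|\psi|_{L_2(\nu)}
$$
whenever $\phi\in H_\alpha\cap L_p(\nu)$, $\psi\in L_2(\nu)$ and $n\geq 0$.
\end{theorem}

This contains the main theorem of \cite{ab}. Indeed, renaming the letters in
the order of the top row gives a factor map onto the unlabelled system, and
this map is an isometry on each sheet. Choose $\mu$ projecting to Zorich's
invariant measure \cite{zorich}, restricted to $\Delta^+$ and normalized. The
first assertion shows that $\nu$ has the same projection, so it suffices to
lift $\phi$ and $\psi$.

\medskip
{\bf Remark.} Bufetov \cite{bufetov} proved a stretched-exponential bound, and
Avila and Bufetov \cite{ab} the exponential one. Their proof rests on Zorich's
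theorem, Young's theorem on towers \cite{young}, exponential recurrence of the
Teichm\"uller flow \cite{agy, bufetov}, and two further results of
\cite{bufetov}: exactness of $\gz^2$ and exponential growth of the matrices.
(For the later work based on the same induced map, see \cite{ant}.) None of
these results is assumed here. The proof below needs no zippered rectangles,
induced map, tower, spectral theory or contraction of the Hilbert metric, and
it produces the invariant measure along the way.

\section{Proof of Theorem \ref{main}.}

\subsection{The cone of monotone densities.}

Extend a density homogeneously to ${\mathbb R}^m_+$, and suppose that it
decreases in each coordinate. Nonnegative matrices preserve this property.
After a positive matrix has been applied, a multiple of the Lebesgue density
can be subtracted without destroying it. Together with a Lyapunov function,
this gives Doeblin's condition on a convex set of densities.

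The subtraction method goes back to Kuzmin and Doeblin (see
\cite{zweimuller}), and its combination with a Lyapunov function is the scheme
of Harris' theorem (see \cite{hm}). Lasota and Yorke \cite{ly} used monotone
densities for piecewise convex interval maps. I know of no earlier use of the
cone below for Rauzy induction.

We need two facts about the induction. They are proved in
\S\ref{paths} and \S\ref{recurrence}.

\begin{lemma}\label{positive}
There is $k\geq1$ such that, for all $\pi,\pi'\in\R$, some path $w(\pi,\pi')$
from $\pi$ to $\pi'$ consists of exactly $k$ blocks and has a matrix with
positive entries.
\end{lemma}

Fix these paths, and let $1/\kappa$ be the largest of the norms of their
matrices. For $t>0$, put $X_t=\{(\la,\pi)\in X:\min_i\la_i\geq t\}$.

\begin{lemma}\label{lyapunov}
There are $\epsilon>0$ and a function $V$ on $X$ such that $V$ and $V\circ F$
are Lebesgue integrable and, almost everywhere,
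$$
V(\la,\pi)\geq(\kappa/\min_i\la_i)^\epsilon \ \text{ on } X,
\qquad
V\circ F\leq 2^{-\epsilon}V \ \text{ on } X\setminus X_\kappa.
$$
\end{lemma}

Identify each function on $\Delta\times\R$ with its extension to
${\mathbb R}^m_+\times\R$ that is homogeneous of degree $-m$. The constant $1$
becomes $u(\la,\pi)=|\la|^{-m}$. Define
$$
\LL f(\la,\pi)=\sum_w f(A(w)\la,\pi_w),
$$
where $w$ ranges over the blocks ending at $\pi$. Homogeneity accounts for the
Jacobian, so on $X$ this is the transfer operator of $F$. That is,
$\int(\LL f)\,g=\int f\cdot g\circ F$, and in particular
$\|\LL f\|_1\leq\|f\|_1$.

Let $\CC$ be the cone of those homogeneous functions that are nonnegative,
nonincreasing in each $\la_i$, and integrable on $X$. Put
$\beta(f)=\max_\pi f(\one,\pi)$. For $\la,\la'\in\Delta$ we have
$(\min_i\la_i)\one\leq\la\leq\one$ and $\la\geq e^{-d(\la,\la')}\la'$. Hence
every $f\in\CC$ satisfies
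\begin{equation}\label{sandwich}
\beta(f)\leq r\int f,\qquad
f\leq t^{-m}\beta(f)\ \text{ on }X_t,\qquad
f(\la,\pi)\leq e^{m\,d(\la,\la')}f(\la',\pi).
\end{equation}
The matrices $A(w)$ are nonnegative, so $\LL\CC\subset\CC$. (The series
$\LL f$ is integrable on $X$, and the last inequality, applied termwise, shows
that it converges everywhere.)

\begin{lemma}\label{subtract}
If $f\in\CC$, then $\LL^kf-\kappa^{m+1}\beta(f)\,u\in\CC$.
\end{lemma}

\begin{proof}
Choose $\pi$ with $f(\one,\pi)=\beta(f)$. Fix $\pi'$ and let
$A=A(w(\pi,\pi'))$. The function $g(\la)=f(A\la,\pi)$ is one of the terms of
$\LL^kf(\la,\pi')$. The other terms are nonnegative and nonincreasing, so it
suffices to prove the same for $g-\kappa^{m+1}\beta(f)u$.

The entries of $A$ lie between $1$ and $1/\kappa$, so
$|v|\one\leq Av\leq\kappa^{-1}|v|\one$ for all $v\geq0$. This gives
$g\geq\kappa^m\beta(f)u$, which proves nonnegativity. It also gives
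$A(\la+v)\geq(1+\kappa t)A\la$, where $t=|v|/|\la|$. The function
$t\mapsto1-(1+t)^{-m}$ is concave and vanishes at $0$. Therefore
\begin{align*}
g(\la)-g(\la+v)&\geq\big(1-(1+\kappa t)^{-m}\big)\,g(\la)\\
&\geq\kappa\big(1-(1+t)^{-m}\big)\,\kappa^m\beta(f)\,u(\la)\\
&=\kappa^{m+1}\beta(f)\big(u(\la)-u(\la+v)\big).\qedhere
\end{align*}
\end{proof}

Put $\theta=2^{-\epsilon}$. If $f\in\CC$ and $\int f=1$, then
$f\leq r\kappa^{-m}$ on $X_\kappa$, and Lemma \ref{lyapunov} gives
\begin{equation}\label{drift}
\int(\LL f)\,V=\int f\cdot V\circ F\leq\theta\int fV+(1-\theta)B_0,
\qquad B_0=\frac{r\kappa^{-m}}{1-\theta}\int V\circ F.
\end{equation}
Set $B=4B_0+2\int V$ and
$$
\DD=\Big\{f\in\CC:\ \int f=1,\ \int fV\leq B\Big\}.
$$
Then $u\in\DD$ and $\LL\DD\subset\DD$. The lower bound on $V$ yields
\begin{equation}\label{tight}
\int_{X\setminus X_t}f\leq B(t/\kappa)^\epsilon
\qquad\text{for all }f\in\DD,\ t>0.
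\end{equation}

\begin{proposition}\label{doeblin}
There are $N\geq1$ and $0<c\leq1/2$ such that
$\LL^N\DD\subset cu+(1-c)\DD$.
\end{proposition}

\begin{proof}
Fix $0<t\leq1$ with $B(t/\kappa)^\epsilon\leq1/2$, and $N\geq k$ with
$\theta^N\leq1/4$. Put $c=\kappa^{m+1}t^m/2$. Every element of $\DD$ has at
least half of its mass in $X_t$, so $\beta\geq t^m/2$ on $\DD$ by
(\ref{sandwich}). Given $f\in\DD$, apply Lemma \ref{subtract} to
$\LL^{N-k}f\in\DD$. It shows that $f'=(\LL^Nf-cu)/(1-c)$ lies in $\CC$.
Moreover $\int f'=1$, and (\ref{drift}) gives
$\int f'V\leq2(\theta^NB+B_0)\leq B$.
\end{proof}

Thus $\LL^N$ takes a difference of two elements of $\DD$ to $1-c$ times
another such difference. With $\rho=(1-c)^{1/N}$ we obtain
\begin{equation}\label{contract}
\|\LL^nf_1-\LL^nf_2\|_1\leq4\rho^n
\qquad\text{for all }f_1,f_2\in\DD,\ n\geq0.
\end{equation}
Taking $f_1=u$ and $f_2=\LL u$, we see that $\LL^nu$ converges, almost
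everywhere and in $L_1$, to an invariant probability density $h\geq c$, and
that $\|\LL^nu-h\|_1\leq4\rho^n/(1-\rho)$. By (\ref{sandwich}) the sequence is
locally equicontinuous, so it converges everywhere on $X$. Put $d\nu=h\,dx$.
Passing to the limit in (\ref{sandwich}) and (\ref{tight}), we get
\begin{equation}\label{density}
h\leq rt^{-m}\ \text{ on }X_t,\qquad
h(x)\leq e^{m\,d(x,y)}h(y),\qquad
\nu(X\setminus X_t)\leq B(t/\kappa)^\epsilon,
\end{equation}
where $x$ and $y$ lie in a common sheet.

\subsection{Passage to H\"older observables.}

Theorem \ref{main} follows from (\ref{contract}) by approximation. We may
assume $\alpha\leq1$ and $p<\infty$. From now on $C$ denotes constants that
depend only on $\R$, $\alpha$ and $p$. Write $\|g\|_{\rm Lip}$, respectively
$\|g\|_{C^\alpha}$, for $\sup|g|$ plus the Lipschitz, respectively
$\alpha$-H\"older, constant of $g$ for the distance $|\la-\la'|$ at fixed
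$\pi$.

Let $g$ be a function on $\Delta\times\R$ with $\int g=0$ and
$\|g\|_{\rm Lip}\leq1/2$. Then $u+g\in\DD$. Indeed, its homogeneous extension
$|\la|^{-m}(1+g(\la/|\la|,\pi))$ is locally Lipschitz, and its upper partial
derivatives at $|\la|=1$ are at most $-m/2+1\leq0$. Also
$\int(u+g)V\leq2\int V\leq B$. Apply (\ref{contract}) to $u+g$ and $u$. By
linearity, every Lipschitz $g$ satisfies
$$
\Big\|\LL^ng-h\int g\Big\|_1\leq C\rho^n\|g\|_{\rm Lip}.
$$

Next let $g$ be a function on $X$ with $\|g\|_{C^\alpha}\leq1$, and let
$0<\eta\leq1$. The function
$$
g_\eta(\la,\pi)=\inf\big\{g(\la',\pi)+\eta^{\alpha-1}|\la-\la'|:\
(\la',\pi)\in X\big\}
$$
has $\|g_\eta\|_{\rm Lip}\leq4\eta^{\alpha-1}$ on $\Delta\times\R$, and
$|g-g_\eta|\leq\eta^\alpha$ on $X$. The choice $\eta=\rho^n$ gives, for every
$\alpha$-H\"older $g$,
\begin{equation}\label{holder}
\Big\|\LL^ng-h\int g\Big\|_1\leq C\rho^{\alpha n}\|g\|_{C^\alpha}.
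\end{equation}
Such functions are dense in $L_1$, so the first assertion of the theorem
follows.

For the second assertion we may assume that $\int\phi\,d\nu=0$ and
$|\phi|_{H_\alpha}+|\phi|_{L_p(\nu)}\leq1$. For $0<t\leq1$, let $\phi_t$ be
$\phi$ truncated at the levels $\pm1/t$, and put
$$
\chi_t=\min\big(1,\max(0,\,t^{-1}\min_i\la_i-1)\big),\qquad
g=\chi_t\,\phi_t\,h.
$$
If $x,y\in X_t$ lie in a common sheet, then $d(x,y)\leq2|x-y|/t$ and
$|\phi_t(x)-\phi_t(y)|\leq2t^{-1}d(x,y)^\alpha$. Using (\ref{density}), we find
that on $X_t$ the three factors of $g$ have $C^\alpha$ norms at most
$Ct^{-1}$, $Ct^{-2}$ and $Ct^{-m-1}$. The sheets are convex and $g$ vanishes
where $\min_i\la_i\leq t$, so $\|g\|_{C^\alpha}\leq Ct^{-m-4}$ on all of $X$.
Since $|\phi|_{L_2(\nu)}\leq1$, the Cauchy-Schwarz inequality and
(\ref{density}) give
$$
\Big|\int g\Big|\leq\|g-\phi h\|_1
\leq\int_{X\setminus X_{2t}}|\phi|\,d\nu+\int_{|\phi|>1/t}|\phi|\,d\nu
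\leq Ct^{\epsilon/2}+t.
$$
Take $t=\rho^{\alpha n/(m+5)}$. By (\ref{holder}), for some $\delta_1>0$,
$$
\|\LL^n(\phi h)\|_1\leq C\big(t^{\epsilon/2}+t+t^{-m-4}\rho^{\alpha n}\big)
\leq Ce^{-\delta_1n}.
$$

The function $\Phi_n=\LL^n(\phi h)/h$ satisfies
$\int\phi\cdot\psi\circ F^n\,d\nu=\int\Phi_n\psi\,d\nu$. By duality and the
invariance of $\nu$, we have $|\Phi_n|_{L_p(\nu)}\leq1$. We have just shown
that $|\Phi_n|_{L_1(\nu)}\leq Ce^{-\delta_1n}$. H\"older's inequality then
gives $|\Phi_n|_{L_2(\nu)}\leq Ce^{-\delta n}$ with
$\delta=\delta_1(p-2)/(2p-2)$, which is the required estimate. Only Lemmas
\ref{positive} and \ref{lyapunov} are left to prove.

\subsection{Positive paths.}\label{paths}

The facts in this subsection are classical (see \cite{veech, agy}). We include
their proofs.

\begin{lemma}\label{plays}
Every letter is a player in some permutation of $\R$.
\end{lemma}

\begin{proof}
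Suppose that the set $J$ of letters that never play is nonempty. Call the
shortest initial segment of a row that contains $J$ its {\it head}. A player
is last in one row. Any letter that follows it in the other row becomes a
player after it has won enough times, and so is not in $J$. Thus players lie
outside both heads, and the operations leave the heads unchanged. It follows
that no letter of a head ever plays. Both heads therefore consist exactly of
the letters of $J$, contrary to irreducibility.
\end{proof}

\begin{proof}[Proof of Lemma \ref{positive}]
Let $w$ be a path from $\pi$, and suppose that a row of $A(w)$ has support
$S\neq\{1,\dots,m\}$. Using Lemma \ref{plays}, continue $w$ to a permutation
with a player in $S$, and then, by a shortest path, to one with a player
$j\notin S$. Since winners remain players, the other player $i$ lies in $S$.
Let $i$ win. This adds column $i$ to column $j$, so the support of the row now
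contains $S\cup\{j\}$. After finitely many repetitions the matrix is positive.
Continue the path to $\pi'$, put $a^s$ at its beginning and $b^s$ at its end.
It now consists of blocks. Append loops $a^sb^s$ to make the number of blocks
the same for all pairs $\pi,\pi'$.
\end{proof}

\subsection{Construction of the Lyapunov function.}\label{recurrence}

Given $\pi\in\R$ and a row vector $q\in{\mathbb R}^m_+$ of {\it weights}, let
$\Prob_{q,\pi}$ be the law of the following random path from $\pi$. When the
players are $i$ and $j$, the letter $j$ loses with probability
$q_j/(q_i+q_j)$. Its weight then becomes $q_i+q_j$, and the other weights do
not change. After a path $w$ the weight vector is $qA(w)$, and the probability
of $w$ is $\prod_jq_j/\prod_j(qA(w))_j$. For $q=\one$ this equals
$\int_{A(w){\mathbb R}^m_+}e^{-|\la|}d\la$. Hence $\Prob_{\one,\pi}$ is the law
of the itinerary of a uniformly distributed point of $\Delta\times\{\pi\}$.

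Let $M_n$ be the largest weight after $n$ steps. Each step at most doubles the
largest weight, and increases the sum of the weights by at least the smallest
initial weight. A {\it marker} is a step $b$ followed by one of the paths
$w(\pi,\pi')$.

The next lemma is a form of the distortion estimate of Avila, Gou\"ezel and
Yoccoz \cite[Appendix A]{agy}. We run their induction on the number of large
weights with one fixed threshold; the martingale in it is Kerckhoff's lemma
\cite{kerckhoff}. The iteration that follows the lemma is also standard; compare
\cite{ar, fougeron}.

\begin{lemma}\label{marker}
There are $K\geq1$ and $c_1>0$ such that, for all $q$ and $\pi$, with
$\Prob_{q,\pi}$-probability at least $c_1$ the path completes a marker at a
time $n$ with $M_n\leq KM_0$.
\end{lemma}

\begin{proof}
Scale $q$ so that $M_0=1$. Call a letter {\it heavy} if its weight is at least
$1$, and {\it light} otherwise. Let $\ell\geq r$ bound the lengths of the
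markers. From any state with largest weight $M\geq1$, the following hold.
\begin{enumerate}
\item[(i)] A prescribed path of at most $\ell$ steps, each between two heavy
players, is followed with probability at least $(2^\ell M)^{-\ell}$. At its
end all weights are at most $2^\ell M$.
\item[(ii)] If some player is light, then with probability at least $1/2$ a
new letter becomes heavy at a time when all weights are at most $4M$.
\end{enumerate}
Statement (i) is immediate from the transition probabilities. To prove (ii),
let $S$ be the set of letters that are heavy at the start, let $\Pi$ be the
product of their current weights, and let $\Pi_0$ be its starting value. Stop
as soon as a new letter is heavy or $\Pi>2\Pi_0$. This takes a bounded number
of steps. Before the last step all weights are at most $2M$, so after it they
are at most $4M$.

Let $Z=\Pi$ as long as no letter of $S$ has won, and $Z=0$ afterwards. While
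$Z\neq0$, some player lies outside $S$, because winners remain players. So the
first win of a letter of $S$ makes a letter outside $S$ heavy. Moreover, $Z$ is
a martingale. A step between two letters outside $S$ does not change it. A step
between $j\in S$ and $i\notin S$ multiplies it by $(q_i+q_j)/q_j$ with
probability $q_j/(q_i+q_j)$, and by $0$ otherwise. If we stop with no new heavy
letter, then $Z>2\Pi_0$, and by optional stopping this has probability at most
$1/2$. This proves (ii).

As long as a light letter exists, apply (i) to a shortest path to a
permutation with a light player (Lemma \ref{plays}), and then apply (ii). After
at most $m-1$ successful rounds all letters are heavy, and (i) applies to a
marker. We may take $K=2^{(\ell+2)m}$ and $c_1=(2K^\ell)^{-m}$.
\end{proof}

Now take $q=\one$, so that the largest weight after a path $w$ is $\|A(w)\|$.
Let $W$ be the largest weight at the first completion of a marker, with
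$W=\infty$ if there is none. The event $W>(2K)^j$ is decided by the first time
$n$ with $M_n>(2K)^j$, and at that time $M_n\leq2(2K)^j$. Applying Lemma
\ref{marker} from that time on, we get
$$
\Prob_{\one,\pi}\big(W>(2K)^{j+1}\big)\leq
(1-c_1)\,\Prob_{\one,\pi}\big(W>(2K)^j\big),\qquad j\geq0.
$$
Regarding $W$ as a function on $X$, we conclude that
\begin{equation}\label{moment}
\int W^\gamma<\infty\qquad\text{for some }\gamma>0.
\end{equation}

To count iterates of $F$, we need the growth estimate
\cite[Corollary 9]{bufetov}. It follows from the inequality between the
arithmetic and geometric means.

\begin{lemma}\label{growth}
If $w$ consists of $n\geq1$ blocks, then $2^n\leq\|A(w)\|^m$.
\end{lemma}

\begin{proof}
Start with the weights $\one$. Let $y_j$ be the weight of the winner of the
$j$-th run, which is constant during that run. This letter loses the first
step of the next run, and that step multiplies the product of all weights by
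$1+y_{j+1}/y_j\geq2\sqrt{y_{j+1}/y_j}$. Since $y_{2n}\geq y_1=1$, the final
product is at least $2^{2n-1}\geq2^n$. It is also at most $\|A(w)\|^m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lyapunov}]
For $x\in X$, let $A_n(x)$ be the matrix of the first $n$ blocks of its
itinerary, with $A_0=E$. Put $\epsilon=\gamma/(m+1)$ and
$$
T(x)=\min\{n\geq0:F^nx\in X_\kappa\},\qquad
V(x)=\big(2^{T(x)}\|A_{T(x)}(x)\|\big)^\epsilon.
$$
For almost every $x$, the itinerary up to the first completion of a marker has
the form $w'\,w(\pi,\pi')$, where $w'$ begins with $a$ and ends with $b$. Thus
$w'$ consists of the first $n$ blocks, for some $n\geq1$. The length vector of
$F^nx$ is $A\la'/|A\la'|$, where $A=A(w(\pi,\pi'))$ and $\la'\in\Delta$. Here
$A\la'\geq\one$ and $|A\la'|\leq1/\kappa$, so $F^nx\in X_\kappa$. Hence
$T(x)\leq n$ and $T(Fx)\leq n-1$, and Lemma \ref{growth} gives
$$
\max\big(V(x),V(Fx)\big)\leq\big(2^n\|A(w')\|\big)^\epsilon\leq W(x)^\gamma.
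$$
By (\ref{moment}), both $V$ and $V\circ F$ are integrable.

If $x\notin X_\kappa$, the path defining $V(Fx)$ is the path defining $V(x)$
with its first block removed. So $V(Fx)\leq2^{-\epsilon}V(x)$. Finally, the
length vector $\la$ of $x$ equals $A_T\la'/|A_T\la'|$ for some $\la'\in\Delta$
with $\la'\geq\kappa\one$. Since $A_T\geq E$, we have
$\min_i\la_i\geq\kappa/\|A_T\|$, which gives the lower bound on $V$.
\end{proof}

This finishes the proof of Theorem \ref{main}.

\end{document}
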